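\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Sb}{\overline{S}_n}
\newcommand{\Hb}{\overline{H}_n}
\newcommand{\Mb}{\overline{M}_n}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\bh}{\widehat{\beta}_n}
\newcommand{\gh}{\widehat{\gamma}}
\newcommand{\hh}{\widehat{h}}

\title{A short proof of the asymptotic theory of GEE for clustered binary
data with a diverging number of covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

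\begin{document}
\maketitle

\begin{abstract}
Generalized estimating equations (GEE) are often fitted to $n$ clusters of
binary responses with a large number $p_n$ of covariates. Wang
[\textit{Ann. Statist.} \textbf{39} (2011) 389--417] proved that the GEE
estimator exists and is consistent if $p_n^2/n\to0$, and that it is
asymptotically normal if $p_n^3/n\to0$. This paper gives a short,
self-contained proof of these results under the same conditions. The error in
the estimated working correlation matrix is treated as a few extra regression
coefficients. One Taylor expansion in fixed dimension and one variance
calculation then linearize the estimating equation, and Brouwer's theorem
gives a root. We also treat the sandwich formula, the Wald test and general
GEE. For binary data, two further moment bounds show that $p_n^2/n\to0$
suffices for normality, and an example shows that this cannot be relaxed to
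$p_n^2=O(n)$.
\end{abstract}

\section{Introduction}

Inference about regression coefficients usually rests on a normal
approximation. When a model has many covariates, it is important to know how
large their number $p_n$ may be, relative to the sample size $n$, before the
approximation fails. For M-estimators with independent observations, this
question was studied by Huber (1973), Portnoy (1984, 1985), Mammen (1989) and
He and Shao (2000), among others.

In longitudinal and family studies the responses come in correlated clusters.
The generalized estimating equations (GEE) of Liang and Zeger (1986) handle
such data through a model for the marginal means and a working correlation
matrix, which may be wrong. Xie and Yang (2003) and Balan and Schiopu-Kratina
(2005) developed the large-sample theory for fixed dimension. Wang (2011)
allowed the dimension to grow. For binary responses, Theorem~3.6 of that paper
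gives a root with error $O_p(\sqrt{p_n/n})$ when $p_n^2/n\to0$, and
Theorem~3.8 gives its asymptotic normality when $p_n^3/n\to0$. The proof rests
on five lemmas. One removes the estimated correlation matrix from the
estimating function, one splits the gradient into three explicit matrices, and
three compare versions of the gradient uniformly near the true parameter.
Consistency and normality are then derived from separate expansions.

General results on estimating equations offer other routes. The inverse
function and contraction arguments of Yuan and Jennrich (1998), Jacod and
S{\o}rensen (2018) and Kuchibhotla (2018) are short, but they take uniform
control of the gradient as a hypothesis. For GEE, that control is the content
of most of Wang's lemmas. Gauss and Nagler (2024) treat diverging dimension
under population-level conditions, using matrix concentration and entropy
inequalities. In either approach an estimated working correlation matrix calls
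for an additional argument.

We ask two questions. How little is needed to prove Wang's theorems? Is the
condition $p_n^3/n\to0$ necessary? Our answer to the first starts from the
fact that the error in the working correlation matrix is assumed to be
$O_p(\sqrt{p_n/n})$, the same order as the error sought for the regression
coefficients. The two errors can therefore be joined into one vector. Each
cluster sees this vector only through a linear image of fixed dimension, and we
expand its contribution once, in that variable. The random part of the linear
term is a centered sum, and its variance is all that we need to know about it.
We never evaluate the gradient away from the true parameter, and we need no
formula for the derivative of the weights. A single lemma thus replaces the
five, and both theorems follow from it in a few lines. The answer to the second
question is no: the same expansion gives normality when $p_n^2/n\to0$.

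Several ingredients are borrowed. Brouwer's theorem was used for likelihood
equations by Aitchison and Silvey (1958), and it also underlies the existence
criterion in Portnoy (1984) and Wang (2011). Stacking nuisance parameters with
parameters of interest is familiar from two-step estimation [Newey and McFadden
(1994)]. A second moment bound in the Frobenius norm appears in the proof of
Lemma~3.4 of Wang (2011), and our Lindeberg step is a shortened form of
Lemma~3.7 there. The threshold $p_n^2/n\to0$ was found for exponential families
by Portnoy (1988). Lin et al.\ (2024) study it for Z-estimators with
i.i.d.\ data under exponential-type tail conditions. To our knowledge, it has
not been obtained for GEE under Wang's conditions.

Section~\ref{sec:gee} describes the model. Section~\ref{sec:asy} proves
existence, consistency and normality, and then turns to the weaker growth
condition and the sandwich formula. Section~\ref{sec:ex} gives an example with
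$p_n^2=n$, and Section~\ref{sec:disc} discusses general GEE. The proof of
Wang's two theorems consists of Sections~\ref{sec:est}--\ref{sec:norm} and the
first proof in the Appendix. Beyond elementary calculus and moment
inequalities, it uses only Brouwer's theorem and Lindeberg's central limit
theorem.

\section{Generalized estimating equations}\label{sec:gee}

We observe independent vectors $Y_i\in\{0,1\}^m$, $i=1,\ldots,n$, where the
cluster size $m$ is fixed. Cluster $i$ has a nonrandom $m\times p$ covariate
matrix $X_i$ with rows $X_{ij}^T$. We write $p$ for $p_n$, and $\beta_0\in\R^p$
for the true parameter, which also depends on $n$. Let $\pi(t)=e^t/(1+e^t)$ act
on vectors coordinatewise, and note that $\dot\pi=\pi(1-\pi)$. For
$\eta\in\R^m$, let $A(\eta)$ be the diagonal matrix whose diagonal is
$\dot\pi(\eta)$. Put
\[
\eta_i=X_i\beta_0,\qquad A_i=A(\eta_i),\qquad e_i=Y_i-\pi(\eta_i).
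\]
The marginal logistic model states that $\E e_i=0$ and
$\Cov(e_i)=A_i^{1/2}R_0A_i^{1/2}$, where $R_0$ is the unknown common
correlation matrix. Given a working correlation matrix $\Rh$ computed from the
data, $\beta_0$ is estimated by a root of
\begin{equation}\label{gee}
S_n(\beta)=\sum_{i=1}^nX_i^TA^{1/2}(X_i\beta)\Rh^{-1}A^{-1/2}(X_i\beta)
\{Y_i-\pi(X_i\beta)\}.
\end{equation}

Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm
of a matrix, and $\|\cdot\|_F$ is the Frobenius norm. The letters $c$ and $C$
stand for positive constants, not always the same, that do not depend on $n$ or
on the cluster.

\section{Asymptotic properties when $p_n\to\infty$}\label{sec:asy}

\subsection{The working correlation as extra coefficients}\label{sec:est}

We work under the conditions of Wang (2011):
\begin{itemize}
\item[(A1)] $\max_{i,j}\|X_{ij}\|\le C\sqrt p$;
\item[(A2)] all the probabilities $\pi(X_{ij}^T\beta_0)$ lie in a fixed
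interval $[b_1,b_2]\subset(0,1)$;
\item[(A3)] the eigenvalues of $n^{-1}\sum_iX_i^TX_i$ lie in a fixed interval
$[b_3,b_4]\subset(0,\infty)$;
\item[(A4)] $\|\Rh^{-1}-\Rb^{-1}\|_F=O_p(\sqrt{p/n})$ for a nonrandom positive
definite matrix $\Rb$, possibly different from $R_0$, and the eigenvalues of
$\Rb$ and $R_0$ lie in $[c,C]$.
\end{itemize}
The original (A2) also places $\beta_0$ inside a compact parameter set, which
we do not use. As in the original proof, the root is sought in a small ball
about $\beta_0$, where (\ref{gee}) is always defined.

Define
\begin{gather*}
\Sb=\sum_iX_i^TA_i^{1/2}\Rb^{-1}A_i^{-1/2}e_i,\qquad
\Hb=\sum_iX_i^TA_i^{1/2}\Rb^{-1}A_i^{1/2}X_i,\\
\Mb=\Cov(\Sb)=\sum_iX_i^TA_i^{1/2}\Rb^{-1}R_0\Rb^{-1}A_i^{1/2}X_i.
\end{gather*}
Both matrices have the form $\sum_iX_i^TD_iX_i$, with the eigenvalues of $D_i$
in $[c,C]$. By (A3),
\begin{equation}\label{eig}
\text{the eigenvalues of $\Hb$ and $\Mb$ lie in $[cn,Cn]$.}
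\end{equation}
The centered vector $z=\Hb^{-1}\Sb$ has covariance
$\Sigma_n=\Hb^{-1}\Mb\Hb^{-1}$. Hence
$\E\|z\|^2=\operatorname{tr}\Sigma_n\le Cp/n$, and $\|z\|=O_p(\sqrt{p/n})$.

Let $\gh\in\R^{m^2}$ list the entries of $\Rh^{-1}-\Rb^{-1}$. For $h\in\R^p$,
form the enlarged coefficient vector and design matrices
\[
\theta=(h,\gh),\qquad G_i=\diag(X_i,I_{m^2}),\qquad\text{so that}\quad
G_i\theta=(X_ih,\gh).
\]
By (A1) and (A3), for all vectors $\vartheta$ and $v_i$ of matching lengths,
\begin{equation}\label{design}
\|X_i\|_F\le\|G_i\|_F\le C\sqrt p,\quad
\sum_i\|G_i\vartheta\|^2\le Cn\|\vartheta\|^2,\quad
\Bigl\|\sum_iX_i^Tv_i\Bigr\|^2\le Cn\sum_i\|v_i\|^2.
\end{equation}
The last bound holds because the $mn\times p$ matrix that stacks the $X_i$, and
hence its transpose, has norm at most $\sqrt{b_4n}$.

For $w=(u,\gamma)\in\R^m\times\R^{m^2}$, let $\Gamma$ be the $m\times m$ matrix
with entries $\gamma$, and set
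\[
W_i(w)=A^{1/2}(\eta_i+u)(\Rb^{-1}+\Gamma)A^{-1/2}(\eta_i+u),\qquad
f_i(w)=W_i(w)\{Y_i-\pi(\eta_i+u)\}.
\]
The function $W_i$ is nonrandom, the argument $w$ has fixed dimension, and
\begin{equation}\label{stack}
S_n(\beta_0+h)=\sum_iX_i^Tf_i(G_i\theta).
\end{equation}

\subsection{Existence and consistency}\label{sec:cons}

Write
\[
\rho_n(h)=S_n(\beta_0+h)-\Sb+\Hb h
\]
for the error in linearizing the estimating function. The following lemma,
proved in the Appendix, is the only approximation that we need.

\begin{lemma}\label{lin}
Suppose that {\rm(A1)--(A4)} hold and $p^2/n\to0$. For any random radius
$\delta_n=O_p(\sqrt{p/n})$,
\[
\sup_{\|h\|\le\delta_n}\|\rho_n(h)\|=O_p(p^{3/2}).
\]
\end{lemma}

\begin{theorem}[Existence and consistency]\label{cons}
Suppose that {\rm(A1)--(A4)} hold and $p^2/n\to0$. Then there is a sequence
$\bh$ such that
\begin{equation}\label{root}
P\{S_n(\bh)=0\}\to1\qquad\text{and}\qquad
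\|\bh-\beta_0\|=O_p(\sqrt{p/n}).
\end{equation}
\end{theorem}

\begin{proof}
Consider the closed ball $K=\{h:\|h-z\|\le\sqrt{p/n}\}$ and the continuous map
\[
F(h)=h+\Hb^{-1}S_n(\beta_0+h)=z+\Hb^{-1}\rho_n(h).
\]
By (\ref{eig}) and Lemma~\ref{lin} with $\delta_n=\|z\|+\sqrt{p/n}$,
\[
\sup_{h\in K}\|F(h)-z\|=O_p(p^{3/2}/n)=o_p(\sqrt{p/n}).
\]
Thus $F$ maps $K$ into itself with probability tending to one. By Brouwer's
theorem, a continuous map of a closed ball into itself has a fixed point. If
$\hh$ is such a point, then $\bh=\beta_0+\hh$ is a root of $S_n$, and
$\|\hh\|\le\delta_n$. On the remaining event, put $\bh=\beta_0$.
\end{proof}

The choice of root raises no question of measurability, since the data take
finitely many values. From now on, $\bh$ is \emph{any} sequence satisfying
(\ref{root}), and $\hh=\bh-\beta_0$.

\subsection{Asymptotic normality of the GEE estimator}\label{sec:norm}

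\begin{theorem}[Asymptotic normality]\label{norm}
Suppose that {\rm(A1)--(A4)} hold and $p^3/n\to0$. For every sequence of
nonrandom unit vectors $\alpha_n\in\R^p$,
\begin{equation}\label{clt}
\alpha_n^T\Mb^{-1/2}\Hb(\bh-\beta_0)\to N(0,1)\quad\text{in distribution.}
\end{equation}
\end{theorem}

\begin{proof}
When $S_n(\bh)=0$, the definition of $\rho_n$ gives $\Hb\hh=\Sb+\rho_n(\hh)$.
By (\ref{eig}) and Lemma~\ref{lin} with $\delta_n=\|\hh\|$,
\[
\|\Mb^{-1/2}\rho_n(\hh)\|=O_p(\sqrt{p^3/n})=o_p(1).
\]
It remains to consider $\alpha_n^T\Mb^{-1/2}\Sb=\sum_i\xi_i$, where
$\xi_i=\alpha_n^T\Mb^{-1/2}X_i^TW_i(0)e_i$. The $\xi_i$ are independent and
centered, their variances add up to one, and $|\xi_i|\le C\sqrt{p/n}\to0$ by
(\ref{eig}) and (\ref{design}). For each $\varepsilon>0$, the Lindeberg sum
$\sum_i\E[\xi_i^2I(|\xi_i|>\varepsilon)]$ is therefore zero for large $n$.
Hence $\sum_i\xi_i\to N(0,1)$ in distribution.
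\end{proof}

\begin{remark}
Theorems~\ref{cons} and~\ref{norm} are Theorems~3.6 and~3.8 of Wang (2011). The
original argument applies the mean value theorem to the vector-valued function
$S_n$ with a single intermediate point, and it treats a difference of gradient
matrices as symmetric (Remark~2 there). Neither step is valid in general, and
neither is needed here.
\end{remark}

\subsection{A weaker condition on the dimension}

Lemma~\ref{lin} bounds $\rho_n$ over a whole ball. The estimator, however, lies
close to the particular point $z$, where the error is smaller. The next lemma,
also proved in the Appendix, makes use of this.

\begin{lemma}\label{sharp}
Suppose that {\rm(A1)--(A4)} hold and $p^2/n\to0$. Then
$\|\bh-\beta_0-z\|=O_p(p/n)$.
\end{lemma}

\begin{theorem}\label{norm2}
Conclusion {\rm(\ref{clt})} holds under {\rm(A1)--(A4)} and $p^2/n\to0$.
\end{theorem}

\begin{proof}
By (\ref{eig}) and Lemma~\ref{sharp}, the left side of (\ref{clt}) equals
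$\sum_i\xi_i+O_p(p/\sqrt n)$. The Lindeberg argument above required only
$p/n\to0$.
\end{proof}

\begin{corollary}\label{contrast}
Suppose that {\rm(A1)--(A4)} hold and $p^2/n\to0$. If $L_n$ is an $l\times p$
matrix of rank $l$, with $l$ fixed, then
$(L_n\Sigma_nL_n^T)^{-1/2}L_n(\bh-\beta_0)\to N_l(0,I_l)$ in distribution.
\end{corollary}

\begin{proof}
For a unit vector $t\in\R^l$, apply (\ref{clt}) to the unit vector
$\alpha_n=\Mb^{1/2}\Hb^{-1}L_n^T(L_n\Sigma_nL_n^T)^{-1/2}t$, and use the
Cram\'er--Wold device.
\end{proof}

\subsection{Sandwich covariance formula and Wald test}

Let $\widehat A_i=A(X_i\bh)$ and
$\widehat f_i=\widehat A_i^{1/2}\Rh^{-1}\widehat A_i^{-1/2}\{Y_i-\pi(X_i\bh)\}$.
The sandwich estimator of Liang and Zeger (1986) is
$\widehat\Sigma_n=\widehat H_n^{-1}\widehat M_n\widehat H_n^{-1}$, where
\[
\widehat H_n=\sum_iX_i^T\widehat A_i^{1/2}\Rh^{-1}\widehat A_i^{1/2}X_i,\qquad
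\widehat M_n=\sum_iX_i^T\widehat f_i\widehat f_i^{\,T}X_i.
\]
The next two results contain Theorem~3.10 and Corollary~3.11 of Wang (2011),
which assume $p^3/n\to0$. Their proofs are in the Appendix.

\begin{theorem}\label{sand}
Suppose that {\rm(A1)--(A4)} hold and $p^2/n\to0$. Then
$\|\widehat\Sigma_n-\Sigma_n\|=o_p(n^{-1})$.
\end{theorem}

\begin{corollary}\label{wald}
Under the same conditions, let $L_n$ be an $l\times p$ matrix with $l$ fixed
and $L_nL_n^T=I_l$. If $L_n\beta_0=0$, then
$(L_n\bh)^T(L_n\widehat\Sigma_nL_n^T)^{-1}(L_n\bh)\to\chi^2_l$ in distribution.
\end{corollary}

\section{An example with $p_n^2=n$}\label{sec:ex}

The following example shows that $p^2/n\to0$ in Theorem~\ref{norm2} cannot be
replaced by $p^2=O(n)$. The mechanism, an accumulation of many small biases, is
the one behind the thresholds in Portnoy (1988) and Lin et al.\ (2024).

Take $m=1$, $\Rh=\Rb=R_0=1$ and $n=p^2$. Divide the observations into $p$
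groups of size $p$. In group $g$, let the covariate vector be $\sqrt p$ times
the $g$th coordinate vector. Let each entry of $\beta_0$ be $p^{-1/2}\log4$.
Every response then has mean $4/5$ and standard deviation $\sigma=2/5$, and
$\sum_iX_i^TX_i=nI_p$. Thus (A1)--(A4) hold, and $\Hb=\Mb=n\sigma^2I_p$.

Write $4/5+D_g$ for the sample mean in group $g$. Since $\E D_g^2=\sigma^2/p$
and $\E D_g^4\le C/p^2$, we have $\max_g|D_g|\to0$ and
$\sum_gD_g^2\to\sigma^2$ in probability. With probability tending to one, $S_n$
has exactly one root. Its entries are $p^{-1/2}\logit(4/5+D_g)$, and it
satisfies (\ref{root}). For $\alpha_n=p^{-1/2}(1,\ldots,1)^T$, Taylor's formula
shows that the left side of (\ref{clt}) is
\[
\sigma\sum_g\{\logit(4/5+D_g)-\log4\}
=\frac1\sigma\sum_gD_g+\Bigl\{\frac{3}{10\sigma^3}+o_p(1)\Bigr\}\sum_gD_g^2.
\]
The first term equals $(\sigma\sqrt n)^{-1}\sum_ie_i$ and is asymptotically
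standard normal. The second tends to $3/(10\sigma)=3/4$. The limit is therefore
$N(3/4,1)$, and (\ref{clt}) fails.

\section{Discussion}\label{sec:disc}

\subsection{Extension to general GEE}

Now let the responses be real, with means $\mu(X_{ij}^T\beta_0)$ and variances
$\dot\mu(X_{ij}^T\beta_0)$. Replace $\pi$ by $\mu$ in all the definitions, and
replace (A2) by the two further conditions of Wang (2011):
\begin{itemize}
\item[(A5)] $\max_i\E\|A_i^{-1/2}e_i\|^{2+\kappa}\le C$ for some $\kappa>0$;
\item[(A6)] for each fixed $\Delta$, uniformly in $n$, $i$, $j$ and
$\|\beta-\beta_0\|\le\Delta\sqrt{p/n}$, the values $\dot\mu(X_{ij}^T\beta)$ are
bounded away from $0$ and $\infty$, and the values $\ddot\mu(X_{ij}^T\beta)$
and $\mu^{(3)}(X_{ij}^T\beta)$ are bounded.
\end{itemize}
The result below is Theorem~5.1 of that paper. The few changes needed for
unbounded responses are given in the Appendix.

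\begin{theorem}\label{general}
Suppose that {\rm(A1)} and {\rm(A3)--(A6)} hold. If $p^2/n\to0$, then some
sequence $\bh$ satisfies {\rm(\ref{root})}. If $p^3/n\to0$, then every such
sequence satisfies {\rm(\ref{clt})}.
\end{theorem}

\subsection{Related problems}

Our proof of Lemma~\ref{sharp} uses the boundedness of the responses, and we
have not determined whether Theorem~\ref{norm2} holds for general GEE under
(A5). All our constants depend on $m$, so growing clusters, as in Xie and Yang
(2003), would need further work. Finally, Lin et al.\ (2024) pass the threshold
$p^2\asymp n$ by a jackknife bias correction. It would be useful to know
whether this also succeeds with an estimated working correlation matrix.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma~\ref{lin}]
By (A2), the $\eta_i$ lie in a fixed compact set, and the $Y_i$ are bounded. So
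$W_i$, $f_i$ and their first two derivatives are bounded by $C$ on
$\{\|w\|\le1\}$. For such $w=(u,\gamma)$, Taylor's formula and the product rule
give
\begin{equation}\label{taylor}
f_i(w)=W_i(0)e_i-W_i(0)A_iu+B_iw+r_i(w),\qquad\|r_i(w)\|\le C\|w\|^2.
\end{equation}
Here $B_i$ is the matrix of the linear map $w\mapsto\{\dot W_i(w)\}e_i$, where
$\dot W_i(w)$ is the derivative of $W_i$ at $0$ in the direction $w$. As $B_i$
is a nonrandom linear function of $e_i$, the $B_i$ are independent, centered
and bounded.

Suppose that $\max_i\|G_i\theta\|\le1$, and insert (\ref{taylor}) into
(\ref{stack}). The first two terms sum to $\Sb-\Hb h$, so
\begin{equation}\label{rho}
\rho_n(h)=N\theta+\sum_iX_i^Tr_i(G_i\theta),\qquad N=\sum_iX_i^TB_iG_i.
\end{equation}
The summands of $N$ are independent and centered. By (\ref{design}),
\begin{gather}
\E\|N\|_F^2=\sum_i\E\|X_i^TB_iG_i\|_F^2\le Cnp^2,\label{var}\\
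\Bigl\|\sum_iX_i^Tr_i(G_i\theta)\Bigr\|^2\le Cn\sum_i\|G_i\theta\|^4
\le Cn^2p\,\|\theta\|^4.\label{rem}
\end{gather}
For $\|h\|\le\delta_n$ we have $\|\theta\|\le t_n:=\delta_n+\|\gh\|$, and
$t_n=O_p(\sqrt{p/n})$ by (A4). Hence
$\max_i\|G_i\theta\|\le C\sqrt p\,t_n=o_p(1)$. With probability tending to one,
(\ref{rho}) thus holds for all these $h$ at once, and
\[
\sup_{\|h\|\le\delta_n}\|\rho_n(h)\|\le\|N\|_F\,t_n+Cn\sqrt p\,t_n^2
=O_p(p^{3/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sharp}]
Put $d=\hh-z$ and $\theta^*=(z,\gh)$, so that $(\hh,\gh)=\theta^*+(d,0)$. With
probability tending to one, $\Hb d=\rho_n(\hh)$. Then (\ref{rho}), the first
inequality in (\ref{rem}), and (\ref{design}) give
\[
cn\|d\|\le\|N\theta^*\|+C\Bigl(n\sum_i\|G_i\theta^*\|^4\Bigr)^{1/2}
+\bigl(\|N\|_F+Cn\sqrt p\,\|d\|\bigr)\|d\|.
\]
By (\ref{var}) and $\|d\|=O_p(\sqrt{p/n})$, the last bracket is
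$O_p(p\sqrt n)=o_p(n)$, so the last term can be absorbed into the left side. It
suffices to prove that
\begin{equation}\label{two}
\sum_i\|G_i\theta^*\|^4=O_p(p^2/n)\qquad\text{and}\qquad\|N\theta^*\|=O_p(p).
\end{equation}
Write $z=\sum_kz_k$, where the $z_k=\Hb^{-1}X_k^TW_k(0)e_k$ are independent and
centered, and $\|z_k\|\le C\sqrt p/n$.

For fixed $i$ and $j$, the variables $y_k=X_{ij}^Tz_k$ satisfy $|y_k|\le Cp/n$
and $\sum_k\E y_k^2=X_{ij}^T\Sigma_nX_{ij}\le Cp/n$. Therefore
\[
\E(X_{ij}^Tz)^4\le3\Bigl(\sum_k\E y_k^2\Bigr)^2+\sum_k\E y_k^4\le Cp^2/n^2.
\]
Together with $n\|\gh\|^4=O_p(p^2/n)$, this proves the first part of
(\ref{two}).

For the second part, split $B_i=(B_i',B_i'')$ according to $w=(u,\gamma)$, and
put $\zeta_{ik}=X_i^TB_i'X_iz_k$. Then
\[
N\theta^*=\Bigl(\sum_iX_i^TB_i''\Bigr)\gh+\sum_i\zeta_{ii}
+\sum_{i<k}(\zeta_{ik}+\zeta_{ki}).
\]
Since $\E\|\sum_iX_i^TB_i''\|_F^2\le Cnp$, the first term is $O_p(p)$. By
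(\ref{design}),
\[
\Bigl\|\sum_i\zeta_{ii}\Bigr\|^2\le Cn\sum_i\|X_iz_i\|^2\le Cp^2.
\]
The summands of the third term are orthogonal in $L^2$, as for a degenerate
U-statistic. Indeed, given two distinct pairs, some index belongs to only one
of them, and the summand for that pair is linear in the corresponding centered
vector $e_i$. The second moment of the third term is thus at most
\[
2\sum_{i\ne k}\E\|\zeta_{ik}\|^2\le Cp\sum_k\E\sum_i\|X_iz_k\|^2
\le Cpn\sum_k\E\|z_k\|^2\le Cp^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sand}]
By (A3) and the Cauchy--Schwarz inequality,
$\|\sum_iX_i^TD_iX_i\|\le Cn\max_i\|D_i\|$ for any $m\times m$ matrices $D_i$.
Let $\widehat\theta=(\hh,\gh)$. Then $\widehat f_i=f_i(G_i\widehat\theta)$ and
$\max_i\|G_i\widehat\theta\|=o_p(1)$. The derivative bounds used for
(\ref{taylor}) therefore give
\[
\|\widehat H_n-\Hb\|=o_p(n),\qquad
\|\widehat M_n-\widetilde M_n\|=o_p(n),\qquad\text{where}\quad
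\widetilde M_n=\sum_iX_i^Tf_i(0)f_i(0)^TX_i.
\]
The matrix $\widetilde M_n$ is a sum of independent terms and has mean $\Mb$.
As in (\ref{var}), $\E\|\widetilde M_n-\Mb\|_F^2\le Cnp^2=o(n^2)$. Hence
$\|\widehat M_n-\Mb\|=o_p(n)$, and (\ref{eig}) gives
$\|\widehat H_n^{-1}-\Hb^{-1}\|=o_p(n^{-1})$. Multiplying the three factors of
$\widehat\Sigma_n$ proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{wald}]
By (\ref{eig}), the eigenvalues of $V=L_n\Sigma_nL_n^T$ are at least $c/n$. By
Theorem~\ref{sand}, the matrix $Q=V^{-1/2}L_n\widehat\Sigma_nL_n^TV^{-1/2}$
tends to $I_l$ in probability. By Corollary~\ref{contrast}, the vector
$U=V^{-1/2}L_n\bh$ tends to $N_l(0,I_l)$ in distribution. The statistic equals
$U^TQ^{-1}U$, so Slutsky's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The bounds (\ref{eig}) and (\ref{design}) remain true. We first check
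Lemma~\ref{lin}. By tightness, it is enough to take $\delta_n=\Delta\sqrt{p/n}$
for an arbitrary fixed $\Delta$. Put $\omega_i=1+\|e_i\|$, so that
$\E\omega_i^{2+\kappa}\le C$. If $\|h\|\le\delta_n$ and $\|G_i\theta\|\le1$,
then (A6) applies along the segment from $0$ to $w=G_i\theta$. Thus
(\ref{taylor}) holds at this $w$, with $\|B_i\|\le C\omega_i$ and
$\|r_i(w)\|\le C\omega_i\|w\|^2$. In particular, (\ref{rho}) and (\ref{var})
are unchanged.

To replace (\ref{rem}), let $J=\sum_i\omega_iG_i^TG_i$. Then $\|\E J\|\le Cn$
and, as in (\ref{var}), $\E\|J-\E J\|_F^2\le Cnp^2$. Hence $\|J\|=O_p(n)$. For
a unit vector $a\in\R^p$ we have $\|X_ia\|=\|G_i(a,0)\|$, and the
Cauchy--Schwarz inequality gives
\[
\Bigl|a^T\sum_iX_i^Tr_i(G_i\theta)\Bigr|
\le C\sqrt p\,\|\theta\|\sum_i\omega_i\|G_i(a,0)\|\,\|G_i\theta\|
\le C\sqrt p\,\|J\|\,\|\theta\|^2.
\]
This proves Lemma~\ref{lin}. The proof of Theorem~\ref{cons} now applies as it
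stands; for a measurable choice, take the lexicographically first fixed point
in $K$.

In the proof of Theorem~\ref{norm}, only the Lindeberg condition needs a new
argument. Let $s_i=\|X_i\Mb^{-1/2}\alpha_n\|$. Then $|\xi_i|\le C\omega_is_i$,
$\max_is_i\le C\sqrt{p/n}$ and $\sum_is_i^2\le C$. Consequently
$\sum_i\E|\xi_i|^{2+\kappa}\le C(p/n)^{\kappa/2}\to0$, which implies the
Lindeberg condition.
\end{proof}

\section*{References}
\begingroup\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}%
\setlength{\itemsep}{0pt}}
\item Aitchison, J. and Silvey, S. D. (1958). Maximum-likelihood estimation of
parameters subject to restraints. \textit{Ann. Math. Statist.} \textbf{29}
813--828.
\item Balan, R. M. and Schiopu-Kratina, I. (2005). Asymptotic results with
generalized estimating equations for longitudinal data. \textit{Ann. Statist.}
\textbf{33} 522--541.
\item Gauss, J. and Nagler, T. (2024). Asymptotics for estimating a diverging
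number of parameters---with and without sparsity. arXiv:2411.17395.
\item He, X. and Shao, Q.-M. (2000). On parameters of increasing dimensions.
\textit{J. Multivariate Anal.} \textbf{73} 120--135.
\item Huber, P. J. (1973). Robust regression: Asymptotics, conjectures and
Monte Carlo. \textit{Ann. Statist.} \textbf{1} 799--821.
\item Jacod, J. and S{\o}rensen, M. (2018). A review of asymptotic theory of
estimating functions. \textit{Stat. Inference Stoch. Process.} \textbf{21}
415--434.
\item Kuchibhotla, A. K. (2018). Deterministic inequalities for smooth
M-estimators. arXiv:1809.05172.
\item Liang, K.-Y. and Zeger, S. L. (1986). Longitudinal data analysis using
generalized linear models. \textit{Biometrika} \textbf{73} 13--22.
\item Lin, L., Su, F., Mou, W., Ding, P. and Wainwright, M. J. (2024). When is
it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators.
arXiv:2411.02909.
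\item Mammen, E. (1989). Asymptotics with increasing dimension for robust
regression with applications to the bootstrap. \textit{Ann. Statist.}
\textbf{17} 382--400.
\item Newey, W. K. and McFadden, D. (1994). Large sample estimation and
hypothesis testing. In \textit{Handbook of Econometrics} \textbf{4}
2111--2245. North-Holland, Amsterdam.
\item Portnoy, S. (1984). Asymptotic behavior of M-estimators of $p$ regression
parameters when $p^2/n$ is large. I. Consistency. \textit{Ann. Statist.}
\textbf{12} 1298--1309.
\item Portnoy, S. (1985). Asymptotic behavior of M-estimators of $p$ regression
parameters when $p^2/n$ is large. II. Normal approximation.
\textit{Ann. Statist.} \textbf{13} 1403--1417.
\item Portnoy, S. (1988). Asymptotic behavior of likelihood methods for
exponential families when the number of parameters tends to infinity.
\textit{Ann. Statist.} \textbf{16} 356--366.
\item Wang, L. (2011). GEE analysis of clustered binary data with diverging
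number of covariates. \textit{Ann. Statist.} \textbf{39} 389--417.
\item Xie, M. and Yang, Y. (2003). Asymptotics for generalized estimating
equations with large cluster sizes. \textit{Ann. Statist.} \textbf{31}
310--347.
\item Yuan, K.-H. and Jennrich, R. I. (1998). Asymptotics of estimating
equations under natural conditions. \textit{J. Multivariate Anal.} \textbf{65}
245--260.
\end{list}
\endgroup

\end{document}
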